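\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\sig}{\sigma}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\newtheorem{lem}{Lemma}
\newtheorem{T}[lem]{Theorem}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem{Rem}[lem]{Remark}

\begin{document}

\title[Dimension $n$ representations of $B_n$]{A Short Proof of Sysoeva's Classification of the $n$-Dimensional Representations of $B_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Denote by $B_n$ the braid group on $n$ strings and by $\sig_1,\dots,\sig_{n-1}$ its usual generators. The irreducible complex representations of $B_n$ of dimension less than $n$ were determined by Formanek \cite{form}. Sysoeva \cite{dimn} settled dimension $n$ for $n\ge 9$, and the list for smaller $n$ was completed by Formanek, Lee, Sysoeva and Vazirani \cite{FLSV}.

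Here we give a short proof of Sysoeva's theorem, using only linear algebra and standard relations in $B_n$. The theorem concerns the following representation, found by Tong, Yang and Ma \cite{TYM}.

\begin{defi}\label{defi:1}
For $u\in\C^*$, {\bf the standard representation} $\tau_n(u):B_n\to GL_n(\C)$ is given by
$$\sig_i\mapsto\begin{pmatrix} I_{i-1}&&&\\ &0&u&\\ &1&0&\\ &&&I_{n-1-i}\end{pmatrix},\qquad 1\le i\le n-1.$$
\end{defi}

For $y\in\C^*$, let $\chi(y)$ be the one-dimensional representation $\sig_i\mapsto y$. We call tensoring with some $\chi(y)$ \emph{twisting}. It does not change invariant subspaces.

\begin{T}[Sysoeva]\label{T:main}
For $n\ge 9$, every irreducible representation $B_n\to GL_n(\C)$ is equivalent to $\chi(y)\otimes\tau_n(u)$ for some $y,u\in\C^*$ with $u\ne1$.
\end{T}

One more term is needed to compare the proofs.

\begin{defi}
The {\bf corank} of a representation $\rho$ of $B_n$ is the common rank of the conjugate operators $A_i=\rho(\sig_i)-1$.
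\end{defi}

The original proof has three parts. Formanek's classification and a count of Jordan blocks supply a line invariant under $B_{n-2}\times\langle\sig_{n-1}\rangle$. A computation with the translates of this line shows that some twist has corank $2$. Finally, the irreducible representations of corank $2$ are classified in a separate paper \cite{cor2}, through an analysis of their friendship graphs.

We use neither classification, and we never need the exact corank. Our aim instead is the identity $A_iA_j=0$ for distinct non-adjacent generators. A crude bound on the corank is enough to prove it, and once it is known, the basis of Definition \ref{defi:1} can be written down. A single observation about a chain of subspaces, Lemma \ref{lem:chain}, gives the invariant line, the bound and the identity.

The argument works without change in all dimensions up to $2n-9$ (Theorem \ref{T:all}). It therefore also gives the theorem of \cite{dimn1} that dimension $n+1$ does not occur for $n\ge10$, and it proves the two conjectures stated in \cite{cor2} (Remark \ref{Rem:conj}).

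\medskip
{\bf Acknowledgments:} Several ideas are borrowed. The plan of finding a common eigenvector of $B_{n-2}$ and moving it by $\sig_1\cdots\sig_{n-1}$ comes from \cite{form} and \cite{dimn}, and the statement of Lemma \ref{lem:line} is Formanek's. The chain in Lemma \ref{lem:chain} was used by Larsen and Rowell (\cite{LR}, Section 3) to find gaps in the dimensions of unitary representations. The range $2n-9$ and a bound on the corank in that range appear in \cite{dimn1}, Theorem 3.8. Lemma \ref{lem:basis} adapts Theorem 3.8 and Section 5 of \cite{cor2}, with no assumption on the corank. The step that we believe to be new is Theorem \ref{T:key}.

\section{Proof of Theorem \ref{T:main}}

We treat representations as finite-dimensional complex modules, and regard $B_{n-2}$ as acting through $\sig_1,\dots,\sig_{n-3}$. These generators are conjugate in $B_{n-2}$, so they act on any $B_{n-2}$-invariant line by one and the same scalar. After a twist, such a line is fixed pointwise by $B_{n-2}$.

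Put $\theta=\sig_1\cdots\sig_{n-1}$. Recall from \cite{chow} that $\theta\sig_i\theta^{-1}=\sig_{i+1}$ for $1\le i\le n-2$, and that $\theta^n$ is central. Thus the formula $\sig_i=\theta^{i-1}\sig_1\theta^{1-i}$ defines $\sig_i$ for every $i$ modulo $n$. Call $i$ and $j$ \emph{distant} if $i-j\not\equiv0,\pm1 \pmod n$. Conjugating the defining relations by powers of $\theta$ shows that $\sig_i$ and $\sig_j$ commute when $i$ and $j$ are distant, and that
\begin{equation}\label{eq:braid}
(\sig_i\sig_j)\,\sig_i=\sig_j\,(\sig_i\sig_j)\qquad\text{for } j=i\pm1.
\end{equation}
In a $B_n$-module we write $A_i=\sig_i-1$ and $U_i=\Img A_i$.

We begin with the chain lemma and deduce the key theorem from it.

\begin{lem}\label{lem:chain}
Let $W$ be a $B_m$-module and let $k\ge1$. Suppose that some $w\in W$ is fixed by $k$ consecutive members of the list $\sig_1,\dots,\sig_{m-1}$, but not by all of $B_m$. Then
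$$k\le\dim\Ker(\sig_1-1)<\dim W.$$
\end{lem}

\begin{proof}
Here $k\le m-2$ and $\theta=\sig_1\cdots\sig_{m-1}$. Applying a power of $\theta$ to $w$, we may assume that it is fixed by $\sig_1,\dots,\sig_k$. Let $F_j$ be the space of vectors fixed by $\sig_1,\dots,\sig_j$. It suffices to show that all inclusions in the chain
$$W=F_0\supseteq F_1\supseteq\dots\supseteq F_{k+1}$$
are strict.

Suppose that $F_j=F_{j+1}$ with $0\le j\le k$. The space $\theta F_j$ consists of the vectors fixed by $\sig_2,\dots,\sig_{j+1}$, so it contains $F_{j+1}=F_j$. Comparing dimensions gives $\theta F_j=F_j$. Now $\sig_1$ acts trivially on $F_j=F_{j+1}$, and hence so do its conjugates by powers of $\theta$. These generate $B_m$, which is a contradiction because $w\in F_j$.
\end{proof}

\begin{T}\label{T:key}
Let $n\ge5$, and let $V$ be an irreducible $B_n$-module of corank at most $n-4$ in which $B_{n-2}$ fixes a nonzero vector. Then $A_iA_j=0$ whenever $i$ and $j$ are distant.
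\end{T}

\begin{proof}
The generators with index distant from $j$ are
\begin{equation}\label{eq:list}
\sig_{j+2},\ \sig_{j+3},\ \dots,\ \sig_{j+n-2}.
\end{equation}
They are the conjugates of $\sig_1,\dots,\sig_{n-3}$ by $\theta^{j+1}$, and they commute with $A_j$. So they make $U_j$ a $B_{n-2}$-module, of dimension at most $n-4$. Let $E_j\subseteq V$ be the space of vectors fixed by all of \eqref{eq:list}. By hypothesis $E_{n-1}\neq0$. We claim that
\begin{equation}\label{eq:claim}
A_jE_i\subseteq E_j\qquad\text{for all } i,j.
\end{equation}

Let $v\in E_i$. If $i$ and $j$ are distant, then $A_jv=0$. Otherwise $i\in\{j-1,j,j+1\}$, so $v$ is fixed by all members of \eqref{eq:list}, with at most one exception at an end of the list. Thus $A_jv\in U_j$ is fixed by $n-4$ consecutive members of \eqref{eq:list}. Since $\dim U_j\le n-4$, Lemma \ref{lem:chain} shows that it is fixed by all of them. This proves \eqref{eq:claim}.

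By \eqref{eq:claim}, $\sum_iE_i$ is a nonzero submodule, so it equals $V$. Using \eqref{eq:claim} again, we get $U_j=A_jV\subseteq E_j$, which is the assertion.
\end{proof}

Two lemmas remain. The first will provide the fixed vector required by Theorem \ref{T:key}.

\begin{lem}\label{lem:line}
A $B_m$-module $W$ with $1\le\dim W\le m-3$ contains an invariant line.
\end{lem}

\begin{proof}
We use induction on $d=\dim W$. If $\sig_{m-1}$ acts as a scalar, then so does every generator, and any line will do. Otherwise $d\ge 2$ and $m\ge5$. Let $x$ be an eigenvalue of $\sig_{m-1}$. The kernel and the image of $\sig_{m-1}-x$ are nonzero $B_{m-2}$-modules. Either the image is a line, or the kernel has dimension at most $d-2\le(m-2)-3$ and the induction hypothesis applies to it. In both cases $B_{m-2}$ preserves a line.

After a twist, this line is fixed pointwise by $\sig_1,\dots,\sig_{m-3}$. Since $d\le m-3$, Lemma \ref{lem:chain} shows that it is fixed by $B_m$.
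\end{proof}

The second lemma identifies the modules satisfying the conclusion of Theorem \ref{T:key}. Recall that the reduced Burau representation $\beta_n(t)$, $t\in\C^*$, has a basis $v_1,\dots,v_{n-1}$ in which
\begin{equation}\label{eq:burau}
\sig_iv_i=-tv_i,\qquad \sig_{i+1}v_i=v_i+v_{i+1},\qquad \sig_iv_{i+1}=tv_i+v_{i+1},
\end{equation}
and $\sig_jv_i=v_i$ for $|i-j|\ge2$, all indices lying between $1$ and $n-1$. For Theorem \ref{T:main} only its dimension matters.

\begin{lem}\label{lem:basis}
Let $n\ge4$, and let $V$ be an irreducible $B_n$-module with $\dim V\ge2$ in which $A_iA_j=0$ for all distant $i,j$. Then $V$ is a quotient of some $\tau_n(u)$ or of some $\beta_n(t)$.
\end{lem}

\begin{proof}
The space $U_i$ is preserved by $\sig_i$, and is fixed pointwise by $\sig_j$ for $j$ distant from $i$. By \eqref{eq:braid}, $\sig_i\sig_{i\pm1}U_i=U_{i\pm1}$. Put $L_i=U_{i-1}\cap U_i$. Since $\theta L_i=L_{i+1}$, there are two cases.

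\smallskip
\emph{Case 1: all $L_i$ are nonzero.} Every index $j\ne i-1,i$ is distant from $i-1$ or from $i$, so $\sig_j$ fixes $L_i$ pointwise. Hence
\begin{align*}
\sig_iL_i&=\sig_i\sig_{i+1}L_i\subseteq U_i\cap U_{i+1}=L_{i+1},\\
\sig_iL_{i+1}&=\sig_i\sig_{i-1}L_{i+1}\subseteq U_i\cap U_{i-1}=L_i.
\end{align*}
In particular, $\sig_1^2$ preserves $L_1$. Choose an eigenvector $e_1\in L_1$ of $\sig_1^2$, with eigenvalue $u\in\C^*$, and set
$$e_{i+1}=\sig_ie_i=\sig_i\sig_{i+1}e_i\in L_{i+1},\qquad 1\le i\le n-1.$$
By \eqref{eq:braid} and induction, $\sig_i^2e_i=ue_i$. Thus, for $1\le i\le n-1$,
$$\sig_ie_i=e_{i+1},\qquad \sig_ie_{i+1}=ue_i,\qquad \sig_ie_j=e_j\quad(j\ne i,i+1).$$
These are the formulas of Definition \ref{defi:1}. They give a nonzero homomorphism $\tau_n(u)\to V$, which is onto because $V$ is irreducible.

\smallskip
\emph{Case 2: all $L_i$ are zero.} The action on $V$ is nontrivial, so $U_1\ne0$. Choose an eigenvector $v_1\in U_1$ of $\sig_1$, with eigenvalue $-t\in\C^*$, and set $v_{i+1}=\sig_i\sig_{i+1}v_i$ for $1\le i\le n-2$. By \eqref{eq:braid} and induction, $v_i\in U_i$ and $\sig_iv_i=-tv_i$. The vector
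$$\sig_{i+1}v_i-v_i-v_{i+1}\;=\;A_{i+1}v_i-v_{i+1}\;=\;-A_i\sig_{i+1}v_i-v_i$$
lies in $U_{i+1}\cap U_i=0$. So $\sig_{i+1}v_i=v_i+v_{i+1}$, and applying $\sig_i$ gives $v_{i+1}=-tv_i+\sig_iv_{i+1}$. This establishes \eqref{eq:burau}. Also $\sig_jv_i=v_i$ for $j$ distant from $i$, since $v_i\in U_i$. We obtain a nonzero homomorphism $\beta_n(t)\to V$, which is again onto.
\end{proof}

\begin{T}\label{T:all}
Let $V$ be an irreducible $B_n$-module with $2\le\dim V\le2n-9$. Then a twist of $V$ is a quotient of some $\tau_n(u)$ or of some $\beta_n(t)$.
\end{T}

\begin{proof}
The hypotheses imply that $n\ge6$ and that $\sig_{n-1}$ is not a scalar. Let $x$ be one of its eigenvalues. The kernel and the image of $\sig_{n-1}-x$ are nonzero $B_{n-2}$-modules whose dimensions add up to at most $2n-9$. So one of them has dimension at most $n-5$, and by Lemma \ref{lem:line} it contains a $B_{n-2}$-invariant line.

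Twist $V$ so that $\sig_1,\dots,\sig_{n-3}$ fix this line pointwise. By irreducibility, $B_n$ does not fix it. Lemma \ref{lem:chain} gives $\dim\Ker A_1\ge n-3$, so the corank is at most $(2n-9)-(n-3)=n-6$. Now apply Theorem \ref{T:key} and then Lemma \ref{lem:basis}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
For $n\ge9$ we have $n\le2n-9$, so Theorem \ref{T:all} applies. A module of dimension $n$ cannot be a quotient of $\beta_n(t)$. Hence a twist of the given representation is an $n$-dimensional quotient of $\tau_n(u)$, and so is equivalent to $\tau_n(u)$. Finally $u\ne1$, because $\tau_n(1)$ fixes the sum of the basis vectors.
\end{proof}

\begin{Rem}\label{Rem:conj}
Conjectures 1 and 2 of \cite{cor2} say that, for fixed $k$ and large $n$, the group $B_n$ has no irreducible representation of corank $k$ if $k\ge3$, and none of dimension $n+k$ if $k\ge1$. Theorem \ref{T:all} proves the second for $n\ge k+9$.

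The first holds for $n\ge k+5$. Indeed, suppose that $V$ is irreducible of corank $k$ with $3\le k\le n-5$. By Lemma \ref{lem:line}, $U_{n-1}$ contains a line on which $\sig_1,\dots,\sig_{n-3}$ act by a scalar $y$. Lemma \ref{lem:chain}, applied to $\chi(y^{-1})\otimes V$, gives $\dim\Ker(\sig_1-y)\ge n-3>k$. If $y\ne1$, this kernel would lie in $U_1$, so $y=1$. Theorem \ref{T:key} and Lemma \ref{lem:basis} therefore apply to $V$ itself. But $\tau_n(u)$, $\beta_n(t)$ and their quotients have corank at most $2$, a contradiction.
\end{Rem}

\end{document}
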